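\documentclass[aps,prx,twocolumn,floatfix]{revtex4}

\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\vect}[1]{\mathbf{#1}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\ra{\rangle}
\def\la{\langle}

\begin{document}

\title{Polyatomic Anderson Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two atoms can be held together by Anderson localization if their interaction potential is a disordered function of their distance. Here, we prove that a single disordered and non-negative pair potential binds any number of atoms, on a ring and in free space of any dimension. For every disorder strength there is an explicit energy below which all interatomic distances stay localized at all times, while the center of mass moves freely. If the disorder has a sufficiently broad distribution, e.g. a log-normal one, the molecules do not dissociate at any energy. They can also form when no potential barrier separates them from dissociation. On a ring, we derive the required interaction for any number of bosons from one periodic modulation of the s-wave scattering length.
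\end{abstract}


\maketitle

\section{Introduction}

An ordinary molecule is stable because its energy is lower than the energy of its fragments. Disorder offers another way to keep particles together. The relative motion of two atoms is the motion of a single particle, and if the interaction potential is disordered, this particle can be Anderson localized \cite{Anderson1958}. Such bound states were proposed in Ref.~\cite{Giergiel2018} and analyzed by Matus, Giergiel and Sacha, who named them Anderson molecules or Anderson complexes \cite{Matus2021}. They showed, within the secular approximation, that modulation of the s-wave scattering length creates diatomic molecules in one and three dimensions (1D and 3D). They also conjectured that molecules with more atoms are possible.

Let us consider what changes when a third atom is added. The energy of a pair is no longer conserved, so the third atom acts as an environment which might destroy the localization of the pair. Moreover, the potential $V(|x|)+V(|y|)+V(|x+y|)$ felt by the two relative coordinates is correlated over infinite distances, because each value of $V$ is repeated along entire lines. The usual theory of a particle in a random medium is therefore not applicable. Neither are the theorems on multi-particle localization \cite{Chulaevsky2009,Aizenman2009}, which rely on an external random potential.

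Modulated contact interactions have since been used to design topological molecules \cite{Kopaei2022} and Bose mixtures with long-range interactions \cite{Wlodzynski2026}. The latter work lists the many-body version of Anderson molecules as an open question. For quasi-periodic interactions on a lattice there is numerical evidence of many-body localization \cite{Mondaini2017}, and the two-body problem has been reduced to the Aubry-Andr\'e model \cite{Zou2026b}. Three particles have been simulated on short chains, where only a part of the two-body behavior is found to survive \cite{Zou2026a,Zou2026b}. To our knowledge, the existence of an Anderson molecule with more than two atoms has not been established.

In the present paper we prove that Anderson molecules exist for any number $N$ of atoms, in any dimension $d$ and for any disorder strength. The proof starts from rare barriers of the pair potential, which form nested shells in configuration space. The use of barriers goes back to Refs.~\cite{Simon1989,Kirsch1990,Stollmann1994}. The closest earlier result is that of Stolz \cite{Stolz1997}, who obtained point spectrum for a particle surrounded by a sequence of shells, for almost every strength of a compactly supported perturbation. For $N\ge3$ no change of the pair potential has compact support. We use instead the fact that each shell brings in random variables on which its interior does not depend. This allows us to apply fractional moments \cite{Aizenman1993,Aizenman2006} shell by shell and to control the time evolution.

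The paper is arranged as follows. In Sec.~\ref{ring} we consider $N$ driven atoms on a ring and formulate the localization bound. Section~\ref{free} is devoted to molecules in free space, and Sec.~\ref{holes} to potentials which leave the way to dissociation classically open. The results are summarized in Sec.~\ref{summary}, and the proofs are given in Appendixes~\ref{appA}-\ref{appD}.

\section{Polyatomic Anderson molecule on a ring}
\label{ring}

Let us begin with $N$ identical bosons on a ring of circumference ${\cal L}\ge1$. We set $\hbar$, the atomic mass and the correlation length of the intended disorder equal to one. The atoms interact via a contact potential of modulated strength,
\be
H(t)=\sum_{i=1}^N\frac{p_i^2}{2}+{\cal L}\,g(t)\sum_{i<j}\delta(x_i-x_j).
\label{Hlab}
\ee
Suppose that we want every pair to interact via the same real and even potential $U(x)=\sum_{|n|\le K}U_ne^{2\pi inx/{\cal L}}$. As in the four-atom example of Ref.~\cite{Matus2021}, we give the atoms different velocities. We choose $v_i=(2\pi/{\cal L})\lfloor\omega\alpha_i\rfloor$, where $\omega$ is large and the $\alpha_i$'s are linearly independent over the rationals. With $v_{ij}=v_i-v_j$, the time-periodic modulation is
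\be
g(t)=\frac{U_0}{2}+\frac12\sum_{i<j}\left[U(v_{ij}t)-U_0\right].
\label{drive}
\ee
Each pair is resonant with its own term of the sum, and the factor $1/2$ compensates for exchange scattering, cf. Ref.~\cite{Wlodzynski2026}. In the moving frame, where the atoms are labeled by their velocities, the secular Hamiltonian reads
\be
H_{\rm eff}=\sum_{i=1}^N\frac{p_i^2}{2}+\sum_{i<j}U(x_i-x_j).
\label{Heff}
\ee

The precise meaning of Eq.~(\ref{Heff}) is the following. A state $\varphi$ in the moving frame corresponds to the laboratory state
\be
{\cal J}_t\varphi=\frac{1}{\sqrt{N!}}\sum_{\rm perm}e^{i\vect v\cdot\vect x-i\vect v^2t/2}\varphi(\vect x-\vect vt),
\ee
where the sum runs over permutations of $x_1,\dots,x_N$. In Appendix~\ref{appA} we prove that the exact solution with $\Psi(0)={\cal J}_0\varphi$ fulfills, for any finite $t_{max}$,
\be
\lim_{\omega\to\infty}\;\sup_{0\le t\le t_{max}}\left\|\Psi(t)-{\cal J}_te^{-iH_{\rm eff}t}\varphi\right\|=0.
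\label{secular}
\ee
Any continuous even potential is a uniform limit of trigonometric polynomials. Thus, by taking first $K$ and then $\omega$ large, its dynamics can be reproduced for as long and as accurately as we wish.

Let us now choose the pair potential to be $\lambda V(r_{ij})$, where $r_{ij}$ is the distance between the atoms, $\lambda>0$ and
\be
V(r)=\sum_{n=-\infty}^\infty\xi_n\,u(r-n).
\label{V}
\ee
Here $u\ge0$ is a continuous function which vanishes outside $(-1,1)$ and satisfies $\sum_nu(r-n)=1$. The $\xi_n$'s are independent and identically distributed, with a probability density not greater than a constant $B$. We assume that they are bounded from below, and we shift the energy so that the lower edge of their distribution is zero. In a sector with total momentum $P$, the Hamiltonian is $P^2/2N+H_{rel}$, where
\be
H_{rel}=\sum_{i<j}\left[\frac{(p_i-p_j)^2}{2N}+\lambda V(r_{ij})\right].
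\label{Hrel}
\ee
The same formula defines $H_{rel}$ in $d$-dimensional free space. It describes $D=d(N-1)$ degrees of freedom, and on the ring $d=1$.

In order to describe the geometry of a molecule, let us fix a finite non-empty set $S$ of distances and define
\be
\rho(r)=\min_{s\in S}|r-s|,\qquad R=\max_{i<j}\rho(r_{ij}).
\label{R}
\ee
For $S=\{0\}$, $R$ is the diameter of the molecule. If $S$ consists of the interatomic distances of a given configuration, small $R$ means that every distance is close to one of these bond lengths. We write $\chi(\dots)$ for the projector on the configurations which fulfill the condition in the parentheses, and $\Pi$ for the spectral projector of $H_{rel}$ on energies $E<E_0$, where $E_0>0$.

The range of localization is determined by the tail ${\cal P}(h)={\rm Prob}(\xi_n\ge h)$ through the exponent
\be
A(E)=\sup_{h>E/\lambda}\frac{\sqrt{\lambda h-E}}{\ln[1/{\cal P}(h)]}.
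\label{A}
\ee
Our main result in 1D is the following. {\it Let $A(E_0)>D+1$ and $0<\zeta<1-(D+1)/A(E_0)$. Then, for all $L\ge1$,}
\be
\overline{\sup_t\left\|\chi(R\ge6L)\,e^{-iH_{rel}t}\,\Pi\,\chi(R\le L)\right\|}\le Ce^{-L^\zeta}.
\label{main}
\ee
{\it The constant $C$ does not depend on ${\cal L}$ or $P$, and it depends on $S$ only through the number $|S|$ of its elements. The bound remains true if the supremum is taken over all Borel functions $\Phi(H_{rel})$ with $|\Phi|\le1$ in place of $e^{-iH_{rel}t}$.}

The overbar stands for the disorder average, and $\|\cdot\|$ is the operator norm. Thus, below $E_0$, atoms which start within $L$ of the prescribed bond lengths are found within $6L$ of them at any later time, up to a stretched exponentially small amplitude, however large the ring is.

Equation~(\ref{main}) is proved in Appendixes~\ref{appB}-\ref{appD}, but the origin of the condition on $A$ is simple. A string of $w$ consecutive values $\xi_n\ge h$ has probability ${\cal P}(h)^w$ and reduces a wavefunction by the factor $e^{-w\sqrt{\lambda h-E}}$. The best barrier found within a distance $L$ therefore transmits an amplitude of about $L^{-A(E)}$. Since $V\ge0$, the other pairs cannot lower a barrier, and $R$ cannot grow unless some pair tunnels through one. Resonances between the regions separated by barriers enhance the tunneling, but we show that the enhancement is typically at most of the order of $L^{D+1}$ per barrier. For $A>D+1$ the barriers win.

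The function $A(E)$ is non-increasing, so Eq.~(\ref{main}) applies to every $E_0$ below
\be
E_c=\sup\{E:\;A(E)>D+1\}.
\ee
This energy is always positive. Indeed, ${\cal P}(h)\ge1-Bh$, and the choice $h=2E/\lambda$ gives $A(E)\ge\lambda/(4B\sqrt E)$ for $E\le\lambda/4B$. Hence
\be
E_c\ge\min\left\{\frac{\lambda}{4B},\;\frac{\lambda^2}{16B^2(D+1)^2}\right\},
\label{Ec}
\ee
which decreases only like $N^{-2}$.

Let us consider two examples. For the exponential distribution, ${\cal P}(h)=e^{-h}$, we get
\be
A(E)=\frac{\lambda}{2\sqrt E},\qquad E_c=\frac{\lambda^2}{4(D+1)^2}.
\ee
For strong disorder, $E_c$ lies far above the mean interaction energy $\lambda N(N-1)/2$. The second example is any distribution with
\be
\liminf_{h\to\infty}\frac{\ln[1/{\cal P}(h)]}{\sqrt h}=0,
\label{broad}
\ee
such as the log-normal distribution, all moments of which are finite. Then $A(E)=\infty$, and Eq.~(\ref{main}) holds for every $N$, every $E_0$, every $\zeta<1$ and arbitrarily small $\lambda$.

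\section{Anderson molecules in free space}
\label{free}

On a ring the spectrum is discrete and atoms cannot separate indefinitely. Whether a molecule is a true bound state is decided in infinite space. Let us therefore consider the Hamiltonian (\ref{Hrel}) in $\mathbb R^d$, where the system is invariant under translations, rotations and Galilean boosts.

On the line, Eq.~(\ref{main}) holds as it stands. For $d\ge2$ a molecule can rotate, and the volume available to it grows with the largest element $r_S$ of $S$. The result is then the following. {\it Let $\nu\ge D$, $A(E_0)>\nu+1$ and $0<\zeta<1-(\nu+1)/A(E_0)$. Then Eq.~(\ref{main}) and its version with $\Phi(H_{rel})$ hold for all $L\ge\max\{1,r_S^{D/\nu}\}$, with $C$ depending on $S$ only through $|S|$.} For any $E_0<E_c$ we may take $\nu>D$, so the uncertainty of the distances in a large molecule is much smaller than its size. Both $H_{rel}$ and $R$ are symmetric under permutations, so the results apply to bosons, fermions and distinguishable atoms.

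Let us draw the consequences for the spectrum. We put $S=\{0\}$ and $\nu=D$. By Eq.~(\ref{main}), the Markov inequality and the Borel-Cantelli lemma, for almost every realization of the disorder
\be
\sup_{|\Phi|\le1}\|\chi(R\ge6L)\Phi(H_{rel})\Pi\chi(R\le L)\|\le e^{-L^\zeta/2}
\label{as}
\ee
for all large integers $L$. The RAGE theorem \cite{Cycon1987} states that the squared norm of the continuous spectral component of a state is the limit, for $L\to\infty$, of the long-time averaged probability of $R\ge L$. By Eq.~(\ref{as}) this limit is zero for $\Pi f$ with any compactly supported $f$. Such states are dense in the range of $\Pi$, so the spectrum below $E_0$ is pure point. Next, let $\Phi(H_{rel})$ be the projector on an eigenspace. The vectors $\Phi(H_{rel})f$ are dense in this eigenspace and decay according to Eq.~(\ref{as}). Their orthonormalization gives a basis with the same decay.

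The eigenvalues are dense. To see this, place the atoms on a straight line with spacing $a$. For fixed $\epsilon>0$ and $w$, the probability that $\xi_n<\epsilon$ for all $n$ within $w$ of $a,2a,\dots,(N-1)a$ is bounded from below uniformly in $a$. For a rapidly growing sequence of spacings these events are independent, so infinitely many of them occur. Hence there are arbitrarily large balls in configuration space where the potential is arbitrarily small. Plane waves cut off to these balls, and symmetrized or antisymmetrized if necessary, are approximate eigenstates at any $E\ge0$.

We conclude that, {\it with probability one, the spectrum of $H_{rel}$ is $[0,\infty)$, and below $E_c$ it is pure point with a complete set of eigenstates which decay stretched exponentially with the diameter of the molecule.}

The spectrum of every fragment also starts at zero. Thus the molecules lie above all dissociation thresholds and yet they do not decay. Disorder is essential for this. If the pair potential on the line is a bounded periodic function, $H_{rel}$ is a periodic Schr\"odinger operator. Its spectrum is then absolutely continuous \cite{Thomas1973} and there are no bound states, however high the barriers are.

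Under the condition (\ref{broad}) the entire spectrum is pure point, for all $N$ and $d$ at once. No normalizable state dissociates. This should be compared with the 3D product potential of Ref.~\cite{Matus2021}, where even two atoms are bound only below a mobility edge.

\section{Anderson molecules without confining barriers}
\label{holes}

The barriers that we have used so far would also confine classical particles. Now we show that such confinement is not needed. Let $d\ge2$ and $0\le\xi_n\le1$, and let us perforate the pair potential,
\be
\lambda V(|\vect z|)\;\to\;\lambda\,\sigma(\vect z)V(|\vect z|),\qquad \vect z=\vect x_i-\vect x_j.
\label{perf}
\ee
Here $\sigma=1$ in the balls of radius $r_0<1/2$ around the points of $\mathbb Z^d$, and $\sigma=\sigma_0\in(0,1]$ elsewhere. Let $\mu>0$ be the lowest eigenvalue of $-(2/N)\nabla_{\vect z}^2+\lambda\chi(|\vect z|<r_0)$ in the unit cube centered at the origin, with Neumann boundary conditions. {\it The results of Sec.~\ref{free} hold for the potential (\ref{perf}), with $\lambda$ replaced by $\mu$ in Eqs.~(\ref{A}) and (\ref{Ec}). In particular, $E_c$ is positive and independent of $\sigma_0$.}

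The proof uses the representation (\ref{Hrel}) of $H_{rel}$ as a sum of two-body operators \cite{Hall1967}, whose kinetic parts are $-(2/N)\nabla_{\vect z}^2$. We split the quadratic form of each of them into unit cubes in $\vect z$. Every cube gives a non-negative contribution. On a cube where $V\ge h$, with $h\le1$, the form is at least $\mu h$ times the squared norm. Consequently, if $I$ is a union of intervals $[n,n+w]$ such that $\xi_{n-d},\dots,\xi_{n+w+d}\ge h$, then
\be
H_{rel}\ge\mu h\sum_{i<j}\chi(r_{ij}\in I).
\label{neumann}
\ee
Only two changes are now needed in the Appendixes. The strings which define barriers become longer by $2d$ sites, which multiplies their probability by a constant, and Eq.~(\ref{neumann}) gives Eq.~(\ref{barrier}) with $\mu$ in place of $\lambda$. The lower bound in Eq.~(\ref{Q}) acquires the factor $\sigma_0$, which affects only the constants $C$.

Consider a configuration where the second Cartesian component of every $\vect x_i-\vect x_j$ is further than $r_0$ from the integers. Such configurations make up a fraction at least $1-N(N-1)r_0$ of configuration space. The atoms can be pulled infinitely far apart along the first axis without the potential energy ever exceeding $\lambda\sigma_0N^2/2$. Let us choose first $r_0$ small, and then $\sigma_0$ so small that this energy is much less than $E_c$. In nearly the entire localized part of the spectrum, the classically allowed region then connects most configurations with complete dissociation. Nevertheless, all quantum states at these energies are bound.

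\section{Summary and Perspectives}
\label{summary}

We have proved that Anderson molecules are not restricted to two atoms. One disordered pair potential localizes all relative coordinates of $N$ atoms, in any dimension and for any disorder strength, below an explicit energy $E_c$. For broadly distributed disorder $E_c$ is infinite. On a ring, the Hamiltonian is the large-velocity limit of $N$ bosons with a periodically modulated scattering length.

The results have limitations which point to further research. The statements about infinite times concern the time-independent Hamiltonian. Its relation to the driven system is proved on the ring and for arbitrary but finite times, and we have not constructed a drive for $d\ge2$. The energy $E_c$ is a sufficient threshold and need not be a mobility edge. The decay that we obtain is stretched exponential, and the constants grow with $N$ and $E_0$, so we do not determine a localization length or describe a gas at finite density. Finally, the proof needs a potential which is bounded from below uniformly in the system size. It does not cover the nearly Gaussian random-phase potential used as the example in Ref.~\cite{Matus2021}, where one pair can gain energy from a deep well occupied by another.

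\appendix

\section{Secular approximation for $N$ atoms}
\label{appA}

Here we prove Eq.~(\ref{secular}). By rescaling length and time we may put ${\cal L}=2\pi$, so that the $v_i$'s are integers. Since $\|{\cal J}_t\|\le\sqrt{N!}$, it is sufficient to consider a normalized $\varphi$ with finitely many Fourier components. Below, $\omega$ is large, $0\le t\le t_{max}$, and $C$ denotes constants independent of $\omega$.

For a normalized state, the 1D Sobolev inequality gives $\la\delta(x_i-x_j)\ra\le C(1+\|\nabla\Psi\|)$. Thus $H(t)$ has a time-independent form domain and depends smoothly on time, and it generates a unitary evolution which preserves this domain \cite{Kisynski1964}. The energy ${\cal E}=\la H(t)\ra$ equals $\|\nabla\Psi\|^2/2$ up to $C(1+\|\nabla\Psi\|)$. Since $|\dot g|\le C\omega$, we have $|\dot{\cal E}|\le C\omega\sqrt{{\cal E}+C}$. Together with ${\cal E}(0)\le C\omega^2$ this yields
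\be
\|\nabla\Psi(t)\|\le C\omega.
\label{H1}
\ee

For $\vect q\in\mathbb Z^N$ let $c_{\vect q}(t)$ be $\sqrt{N!}$ times the overlap of $\Psi(t)$ with the normalized, freely evolving plane wave of momenta $\vect v+\vect q$. Let $\vect e_{ij}$ be the difference of the $i$th and $j$th unit vectors, and $q_{ij}=q_i-q_j$. The Schr\"odinger equation reads
\be
i\dot c_{\vect q}=g(t)\sum_{i<j}\sum_ne^{in\bar nt}\,c_{\vect q+n\vect e_{ij}},
\label{cq}
\ee
where $\bar n=-n-v_{ij}-q_{ij}$. We apply the Cauchy-Schwarz inequality to the sum over $n$, with the weights $\omega^2+(v_i+q_i+n)^2$. The inverse weights add up to at most $C/\omega$, so by Eq.~(\ref{H1}) the sum converges absolutely and
\be
|c_{\vect q}|\le\sqrt{N!},\qquad|\dot c_{\vect q}|\le C\sqrt\omega,
\label{cdot}
\ee
uniformly in $\vect q$.

Let us fix $\vect q$ and expand $g(t)$ in Eq.~(\ref{cq}) into harmonics $e^{i\Omega t}$, where $\Omega=mv_{kl}$ and $|m|\le K$. The replacement $n\leftrightarrow\bar n$ exchanges the momenta of the atoms $i$ and $j$. By Bose symmetry it leaves a term of Eq.~(\ref{cq}) unchanged. We call resonant the terms with $|n|\le K$ and $\Omega=nv_{ij}$, and their images under $n\leftrightarrow\bar n$. Each of them has the coefficient $U_n/2$, and they add up to
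\be
\sum_{i<j}\sum_{|n|\le K}U_ne^{-in(n+q_{ij})t}\,c_{\vect q+n\vect e_{ij}}.
\label{res}
\ee
This is the right hand side of the Schr\"odinger equation for $H_{\rm eff}$ in the interaction picture.

All other terms oscillate with frequencies
\be
|\Omega+n\bar n|\ge(1+|n|)(1+|\bar n|)/C.
\label{detune}
\ee
To check this, assume $|n|\le|\bar n|$, which implies $|\bar n|\ge\omega/C$. Since $|\Omega|\le C\omega$, Eq.~(\ref{detune}) holds when $|n|$ exceeds a constant. For each of the remaining $n$ we have $(\Omega+n\bar n)/\omega\to m(\alpha_k-\alpha_l)-n(\alpha_i-\alpha_j)$. By the rational independence, this limit vanishes only for the resonant terms.

We integrate Eq.~(\ref{cq}) over time and treat the non-resonant terms by parts. By Eqs.~(\ref{cdot}) and (\ref{detune}) they contribute at most
\be
\sum_n\frac{C\sqrt\omega}{(1+|n|)(1+|\bar n|)}\le\frac{C\ln\omega}{\sqrt\omega}.
\ee
Let $b_{\vect q}(t)$ be the interaction picture amplitudes of $e^{-iH_{\rm eff}t}\varphi$. For each $\vect q$, the amplitudes $c_{\vect q}$ and $b_{\vect q}$ have the same initial value and obey the same integral equation, up to an error which vanishes for $\omega\to\infty$. The sum (\ref{res}) is finite, so $m$ iterations of this equation involve finitely many $\vect q$. They give $\limsup_\omega\sup_t|c_{\vect q}-b_{\vect q}|\le C(Ct_{max})^m/m!$ for every $m$. Hence $c_{\vect q}\to b_{\vect q}$ uniformly in time.

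Finally, a finite set of $\vect q$ carries all but an arbitrarily small part of $\sum|b_{\vect q}(t)|^2=1$, uniformly for $t\le t_{max}$. For large $\omega$ the corresponding symmetrized plane waves are orthonormal, and the $c_{\vect q}$'s are the coefficients of $\Psi$ along them. Since $\|\Psi\|=1$, the rest of $\Psi$ is small too, which proves Eq.~(\ref{secular}).

\section{Local estimates and probability of resonances}
\label{appB}

In the remaining Appendixes we treat the ring and free space together. We write $H=H_{rel}$, and in 1D we put $\nu=D$. For the values of $L$ allowed in Secs.~\ref{ring} and \ref{free},
\be
{\rm vol}\{R<14L\}\le CL^\nu.
\label{vol}
\ee
Constants $C$ are independent of $L$, ${\cal L}$, $P$ and the positions of the points of $S$. We may assume that $L$ is larger than such a constant, because the norm in Eq.~(\ref{main}) never exceeds one. Energies lie in $[0,E_0]$, and in this Appendix in $[0,E_0+1]$.

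In the coordinates $y_j=x_j-x_N$, $j<N$, the kinetic energy is $T(-i\nabla-P/N)$, where
\be
T(k)=\frac12\sum_j|k_j|^2+\frac12\Big|\sum_jk_j\Big|^2.
\ee
In free space the shift $P/N$ can be gauged away. For an open set $\Lambda$, we denote by $H_\Lambda$ the Dirichlet restriction of $H$, defined by its quadratic form, and we put $G_\Lambda=(H_\Lambda-E)^{-1}$. For a non-negative potential, the kernel of $e^{-H_\Lambda}$ is bounded in modulus by the free heat kernel \cite{Simon1982}. Therefore, for bounded $\Lambda$, the normalized eigenstates of $H_\Lambda$ satisfy
\be
\sum_{E_m\le E}\|\chi(R<14L)\psi_m\|^2\le CL^\nu.
\label{count}
\ee
If $\Lambda\subset\{R<14L\}$, this bounds the number of levels. The bound survives, with another $C$, if the potential is lowered by at most a constant.

If $(H_\Lambda-E)\psi=f$ and $\phi$ is a real bounded Lipschitz function with $\phi f=0$, then testing the equation with $\phi^2\psi$ gives
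\be
\la\phi\psi|H-E|\phi\psi\ra=\int T(\nabla\phi)|\psi|^2.
\label{IMS}
\ee
We will use functions of $F=\max_{i<j}s(r_{ij})$, where $s$ has Lipschitz constant one. An example is $F=R$. Almost everywhere $\nabla F$ is the gradient of one of the $s(r_{ij})$, so $T(\nabla F)\le1$.

For any level $b$ there is a smooth cutoff $\theta_b$ which equals 1 for $F\le b-2$ and 0 for $F\ge b-1$, with first and second derivatives bounded by $C$. It is obtained by smoothing the indicator function of $\{\vect z:s(|\vect z|)\le b-3/2\}$ over the radius $1/2$ and taking the product over all pairs. The commutator $[H,\theta_b]$ is a first order operator supported in $b-2\le F\le b-1$. Let us take in Eq.~(\ref{IMS}) a trapezoidal function of $F$, equal to 1 on $[b-2,b-1]$ and to 0 outside $(b-3,b)$. Since the potential is non-negative, we obtain a bound on the local kinetic energy, and thus
\be
\|[H,\theta_b]\psi\|\le C\|\chi(b-3<F<b)\psi\|,
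\label{cacc}
\ee
provided $f=0$ for $b-3<F<b$.

Let us turn to resonances, for which we adapt the argument of Wegner and Stollmann \cite{Wegner1981,Stollmann2000}. We fix $h$ with $0<{\cal P}<1$, where ${\cal P}={\cal P}(h)$, and call the set $\{n:\xi_n\ge h\}$ the {\it pattern}. For a given pattern the $\xi_n$'s are still independent, with densities at most $B'=B/\min\{{\cal P},1-{\cal P}\}$. We denote by ${\rm Prob}_a$ the probability conditioned on the pattern and on all $\xi_n$ with $\rho(n)\le a+1$, and we put $\chi_a=\chi(R\ge a+2)$. For $a=-2$ only the pattern is fixed and $\chi_a=1$.

Let $\Lambda\subset\{R<14L\}$ depend on the pattern only. We add a number $\eta$ to all $\xi_n$ with $a+1<\rho(n)<14L+1$. There are at most $CL$ such variables, and the Hamiltonian becomes $H_\Lambda+\eta Q$, where
\be
\lambda\chi_a\le Q\le\lambda N^2.
\label{Q}
\ee
Indeed, if $R\ge a+2$, some pair has $\rho(r_{ij})\ge a+2$, and all the variables which enter its potential are shifted.

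The eigenvalues $E_m(\eta)$ of $H_\Lambda+\eta Q$, in increasing order, are non-decreasing functions of every $\xi_n$. For $-1\le\eta<\eta'\le1$ we claim that
\be
{\rm Prob}_a\big[\exists m:E_m(\eta)\le E<E_m(\eta')\big]\le CL^{\nu+1}(\eta'-\eta).
\label{cross}
\ee
To prove it, we pass from $\eta$ to $\eta'$ by shifting one variable at a time. For fixed values of the other variables, $E_m$ crosses $E$ in a given step only if the shifted variable lies in an interval of length $\eta'-\eta$. This has probability at most $B'(\eta'-\eta)$. There are at most $CL$ steps and, by Eq.~(\ref{count}), at most $CL^\nu$ relevant values of $m$. The same bound holds for the event $E_m(\eta)<E\le E_m(\eta')$.

If $\Lambda\subset\{R\ge a+2\}$, then $Q\ge\lambda$, so all levels move with $\eta$ at a rate at least $\lambda$. Equation~(\ref{cross}) then gives
\be
{\rm Prob}_a\big[{\rm dist}(E,{\rm spec}\,H_\Lambda)\le\delta\big]\le CL^{\nu+1}\delta.
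\label{wegner}
\ee
The case $a=-2$ shows that, for any of our sets $\Lambda$, a fixed $E$ is almost surely not an eigenvalue.

For general $\Lambda$, suppose that $Z=\|\chi_aG_\Lambda\chi_a\|>z$. By Eq.~(\ref{Q}), the compact Hermitian operator $Q^{1/2}G_\Lambda Q^{1/2}$ has an eigenvalue $-1/\eta$ with $|\eta|<\eta_0=1/(\lambda z)$. If $f$ is its eigenvector, $G_\Lambda Q^{1/2}f$ is an eigenstate of $H_\Lambda+\eta Q$ with energy $E$. Since $E$ is not an eigenvalue at $\eta=0$, some $m$ fulfills $E_m(-\eta_0)\le E<E_m(0)$ or $E_m(0)<E\le E_m(\eta_0)$. Therefore ${\rm Prob}_a(Z>z)\le CL^{\nu+1}/z$, which is trivially true also for $\eta_0>1$. Integration over $z$ bounds the conditional average,
\be
\mathbb E_a\|\chi_aG_\Lambda\chi_a\|^{1/2}\le CL^{(\nu+1)/2}.
\label{moment}
\ee

\section{Green function at a fixed energy}
\label{appC}

The assumption $A(E_0)>(\nu+1)/(1-\zeta)$ allows us to choose $h$, $0<\kappa<\sqrt{\lambda h-E_0}$, $\beta$ and $\gamma$ such that
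\be
\kappa\beta>\nu+1,\qquad\beta\ln(1/{\cal P})<\gamma<1-\zeta.
\label{param}
\ee
We define $w=\lfloor\beta\ln L\rfloor$, $\ell=L^\gamma$ and $M=\lfloor L/\ell\rfloor$. For large $L$ we have $4\le w<\ell$. We are going to show that for any non-random open $\Lambda\subset\{R<14L\}$ and any $c\ge0$, the quantity
\be
\Gamma_{\Lambda,c}(E)=\|\chi(R\ge c+L)\,G_\Lambda\,\chi(R\le c)\|
\ee
fulfills
\be
{\rm Prob}\big[\Gamma_{\Lambda,c}(E)>e^{-M}\big]\le2e^{-3M/4}.
\label{fixedE}
\ee

First we find the barriers. Consider the $M$ layers $\{r\in\mathbb R:a<\rho(r)<a+\ell\}$ with $a=c,c+\ell,\dots,c+(M-1)\ell$. We discard those which contain a local maximum of $\rho$, and there are fewer than $|S|$ of them. Every other layer consists of at most $2|S|$ intervals of length $\ell$, on each of which $\rho$ is linear. A {\it barrier} is an interval $[n,n+w]$ with $\xi_n,\dots,\xi_{n+w}\ge h$, so that $V\ge h$ on it. A layer is {\it good} if each of its intervals contains a barrier. Dividing the intervals into disjoint strings of $w+1$ sites, we see that a retained layer fails to be good with probability at most
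\be
q=2|S|\left(1-{\cal P}^{w+1}\right)^{\lfloor(\ell-1)/(w+1)\rfloor}.
\ee
By Eq.~(\ref{param}), $q\to0$ for $L\to\infty$. Different layers involve different variables. Hence there are at least $M'=\lceil M/2\rceil$ good layers, except with probability $2^Mq^{M/2-|S|}\le e^{-M}$.

We fix a pattern with this property and denote by $a_1<\dots<a_{M'}$ the values of $a$ for the first $M'$ good layers. Let $s_k(r)=0$ for $\rho(r)\le a_k$ and $s_k(r)=w$ for $\rho(r)\ge a_k+\ell$. On each interval of the layer, in the direction of growing $\rho$, let $s_k$ rise from 0 to $w$ with unit slope across the first barrier and be constant elsewhere. The function $F_k=\max_{i<j}s_k(r_{ij})$ has the properties
\bea
F_k=0&\quad{\rm if}\quad&R\le a_k,\cr
F_k=w&\quad{\rm if}\quad&R\ge a_k+\ell,\cr
R\ge a_k+F_k&\quad{\rm if}\quad&F_k>0.
\label{Fk}
\eea
The sets $\Lambda_k=\Lambda\cap\{F_k<w\}$ are thus nested, and they depend on the pattern only. We also put $\Lambda_{M'+1}=\Lambda$. If $0<F_k<w$, some pair is inside a barrier, and the potentials of the other pairs are non-negative. For any $\psi$ in the form domain which vanishes outside this shell,
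\be
\la\psi|H|\psi\ra\ge\lambda h\|\psi\|^2.
\label{barrier}
\ee

Next we cross the shells one by one. Let $f_0$ be supported in $\Lambda\cap\{R\le c\}$ and $\psi_k=G_{\Lambda_k}f_0$. Let $\vartheta_k$ be the cutoff $\theta_w$ built from $F_k$, and $f_k=-[H,\vartheta_k]\psi_k$. The function $\vartheta_k\psi_k$ belongs to the domain of $H_{\Lambda_{k+1}}$ and $(H-E)\vartheta_k\psi_k=f_0-f_k$. Consequently,
\be
\psi_{k+1}=\vartheta_k\psi_k+G_{\Lambda_{k+1}}f_k.
\label{step}
\ee
With $a_0=-2$, we define
\be
Z_k=\|\chi_{a_{k-1}}G_{\Lambda_k}\chi_{a_{k-1}}\|,\qquad k=1,\dots,M'+1.
\ee
By Eq.~(\ref{Fk}), $f_{k-1}=\chi_{a_{k-1}}f_{k-1}$. Where $F_k>0$, we have $\chi_{a_{k-1}}=1$ and, for $k\ge2$, $\vartheta_{k-1}=0$. Hence
\be
\|\chi(F_k>0)\psi_k\|\le Z_k\|f_{k-1}\|.
\label{s1}
\ee
In the same way, $\|\chi(R\ge c+L)\psi_{M'+1}\|\le Z_{M'+1}\|f_{M'}\|$.

Tunneling is estimated by the method of Agmon \cite{Agmon1982}. We apply Eq.~(\ref{IMS}) to $\psi_k$ with $\phi=\min\{F_k,1\}e^{\kappa F_k}$, for which $T(\nabla\phi)\le\kappa^2\phi^2+C\chi(0<F_k<1)$. Equation~(\ref{barrier}) yields
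\be
(\lambda h-E_0-\kappa^2)\|\phi\psi_k\|^2\le C\|\chi(F_k>0)\psi_k\|^2.
\ee
Since $\phi\ge e^{\kappa(w-3)}$ for $F_k>w-3$, Eqs.~(\ref{cacc}) and (\ref{s1}) give $\|f_k\|\le Ce^{-\kappa w}Z_k\|f_{k-1}\|$. By iteration,
\be
\Gamma_{\Lambda,c}\le\left(CL^{-\kappa\beta}\right)^{M'}\prod_{k=1}^{M'+1}Z_k.
\label{product}
\ee

It remains to average the product. Inside $\Lambda_j$ {\it every} pair has $\rho(r_{il})<a_j+\ell$. Thus $Z_j$ depends only on the $\xi_n$'s with $\rho(n)\le a_j+\ell+1$. For $j\le k-2$ these variables are fixed in the average $\mathbb E_{a_{k-1}}$, in which $Z_k$ obeys Eq.~(\ref{moment}). We separate even and odd $k$ by the Cauchy-Schwarz inequality, and in each product we average successively from the largest $k$ to the smallest. For a fixed pattern,
\bea
\mathbb E\prod_kZ_k^{1/4}&\le&\Big(\mathbb E\prod_{k\;{\rm even}}Z_k^{1/2}\;\;\mathbb E\prod_{k\;{\rm odd}}Z_k^{1/2}\Big)^{1/2}\cr
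&\le&\left(CL^{\nu+1}\right)^{(M'+1)/4}.
\eea
Because $\kappa\beta>\nu+1$, Eq.~(\ref{product}) implies $\mathbb E\,\Gamma_{\Lambda,c}^{1/4}\le e^{-M}$ for large $L$. The Markov inequality, together with the probability $e^{-M}$ of the excluded patterns, gives Eq.~(\ref{fixedE}).

\section{Localization at all times}
\label{appD}

Eigenenergies are random, so we need a bound which holds at all energies simultaneously. We use the two-region alternative of Refs.~\cite{Dreifus1989,Germinet2001}, and derive it from Eq.~(\ref{fixedE}) following the idea of Ref.~\cite{Elgart2011}, see also Ref.~\cite{Chulaevsky2012}. Let
\bea
\Lambda_{in}&=&\{R<3L\},\qquad\Lambda_{out}=\{4L<R<14L\},\cr
\Gamma_{in}&=&\Gamma_{\Lambda_{in},L},\qquad
\Gamma_{out}=\Gamma_{\Lambda_{out},5L}+\Gamma_{\Lambda_{out},12L},\qquad
\eea
and let $\epsilon=e^{-M/2}$ and $\delta=\epsilon^{1/8}$.

Let $\Gamma$ be either $\Gamma_{in}$ or $\Gamma_{out}$. By Eq.~(\ref{fixedE}), ${\rm Prob}[\Gamma(E)>\epsilon]\le\epsilon$ for every $E$. Integration over energy shows that, except with probability $E_0\sqrt\epsilon$, the set of $E\in[0,E_0]$ with $\Gamma(E)>\epsilon$ has measure less than $\sqrt\epsilon$. Every $E\in[0,E_0]$ is then within $\sqrt\epsilon$ of some $E'$ with $\Gamma(E')\le\epsilon$. If $E$ is further than $\delta$ from the spectrum of the region, the resolvent identity gives $\|G(E)-G(E')\|\le2\sqrt\epsilon/\delta^2$, and so $\Gamma(E)\le5\epsilon^{1/4}$.

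It is unlikely that some $E\in[0,E_0]$ is within $\delta$ of both spectra. The inner region has at most $CL^\nu$ levels below $E_0+1$, and they are fixed by the $\xi_n$'s with $\rho(n)\le3L+1$. At each of these energies we apply Eq.~(\ref{wegner}) to $\Lambda_{out}$, with $a=3L$ and the distance $2\delta$. We conclude that, except with probability $CL^{2\nu+1}\delta$,
\be
\min\{\Gamma_{in}(E),\Gamma_{out}(E)\}\le5\epsilon^{1/4}\quad\mbox{for all }E\in[0,E_0].
\label{either}
\ee

Assume that Eq.~(\ref{either}) holds. Let $\psi_m$ be an eigenstate with $E_m<E_0$ of $H$ on the ring or, in free space, of the restriction of $H$ to $\{R<L'\}$ with $L'\ge15L$. We use the cutoffs built from $F=R$. For $\theta=\theta_{3L}$ we have $\theta\psi_m=G_{\Lambda_{in}}[H,\theta]\psi_m$, whenever the resolvent exists at $E_m$. The same identity holds with $\Lambda_{out}$ for $\theta=\theta_{14L}-\theta_{4L+3}$. With ${\cal N}_m=\|\chi(R<14L)\psi_m\|$, Eq.~(\ref{cacc}) and the Hermiticity of $G$ give
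\bea
\|\chi(R\le L)\psi_m\|&\le&C\,\Gamma_{in}(E_m)\,{\cal N}_m,\cr
\|\chi(6L\le R\le12L)\psi_m\|&\le&C\,\Gamma_{out}(E_m)\,{\cal N}_m.
\eea
Both left hand sides are also at most ${\cal N}_m$. By Eq.~(\ref{either}) their product is at most $C\epsilon^{1/4}{\cal N}_m^2$. Summing over $m$ with the help of Eq.~(\ref{count}), we obtain for all $|\Phi|\le1$
\be
\|\chi(6L\le R\le12L)\Phi(H)\Pi\chi(R\le L)\|\le CL^\nu\epsilon^{1/4}.
\label{shell}
\ee

In free space, neither the event (\ref{either}) nor this bound depends on $L'$. The Dirichlet restrictions converge to $H$ in the strong resolvent sense for $L'\to\infty$. Hence Eq.~(\ref{shell}) holds in infinite space for continuous $\Phi$ with compact support in $(-\infty,E_0)$. These functions determine the total variation of any spectral measure on that half-line, so the bound extends to all Borel $\Phi$.

On the exceptional event the norm is at most one. The disorder average of the supremum over $\Phi$ of the left hand side of Eq.~(\ref{shell}) is therefore at most $CL^{2\nu+1}e^{-M/16}$. We apply this result to the lengths $L,2L,4L,\dots$, whose shells cover $\{R\ge6L\}$, and use $\chi(R\le L)\le\chi(R\le2^jL)$. Since $M=\lfloor L^{1-\gamma}\rfloor$ and $1-\gamma>\zeta$, the sum is at most $Ce^{-L^\zeta}$. This proves Eq.~(\ref{main}) on the ring and in free space.

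\end{document}
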